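# Equilibrium plateau heights from striped states in the aging 2D Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench of a finite Ising lattice, the autocorrelator $C(t,s)$ saturates at a plateau whose height is used to measure the exponents $\lambda$ and $z$. Long-lived stripes delay this plateau, and simulations suggest that the same exponents can be read off before the stripes evaporate. We prove a quantitative form of this statement for Metropolis dynamics on the $L\times L$ torus at $J/k_BT\ge 25\ln L$, uniformly in the waiting time. We also show that the two-time magnetization correlator gives the equilibrium plateau height itself, to any fixed relative accuracy, in a time shorter than the stripe lifetime by a factor of order $L^2$. The value of $\lambda$ is not determined here.

## 1 Introduction

A ferromagnet that is quenched from a disordered state to $T<T_c$ ages. Its domains grow as $t^{1/z}$, and the autocorrelator $C(t,s)$ between a waiting time $s$ and an observation time $t\gg s$ decays as $(t/s)^{-\lambda/z}$ [1,2]. In a system of linear size $L$ the decay ends on a plateau, whose height is expected to obey

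$$C_\infty(s,L)\sim \big(L\,s^{-1/z}\big)^{-\lambda}. \tag{1}$$

Henkel derived this law in solvable models [3,4]. Warkotsch, Henkel and Janke [5] applied it to the 2D Ising model and found $\lambda=1.216(20)$ and $\lambda/z=0.6267(17)$, consistent with $z=2$ and the Fisher–Huse value $5/4$ [2].

The main obstacle to this method is that about a third of all low-temperature quenches end in straight stripes [6,7]. These produce a pseudo-plateau that lasts until they evaporate. Reference [5] proposes that the ansatz (1) extends to this unequilibrated regime, and three of its four sets of estimates come from there. The evidence is a data collapse and a scaling argument. A proof faces the difficulty that $C_\infty$ vanishes with an unknown power of $L$, so that only relative errors are of any use.

To state our result, set $J=k_B=1$ and $\beta=1/T$, and let $m$ be the magnetization per spin. Define

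$$M(t,s)=\langle m(t)m(s)\rangle,\qquad r=\frac{2L}{L+2}\,e^{-4\beta},\qquad u=r(t-s),\qquad \theta=\frac{u}{L^2}.$$

Here $r$ will be the hopping rate of a straight wall, so stripes evaporate at $\theta\approx1$. A finite system is ergodic at $T>0$, and the literal limit of $C(t,s)$ as $t\to\infty$ is zero. We therefore define $C_\infty(s,L)$ as the value of $C(t,s)$ at $u=L^3$. Throughout, $K$ and all implied constants are absolute.

**Theorem.** *Let $L$ be sufficiently large, $\beta\ge25\ln L$ and $s\ge0$. Then $C_\infty>0$, and the following hold.*

*(a) For $L^3\le u\le L^4$, $\;C(t,s)=C_\infty\,[1+O(L^{-20})]$.*

*(b) For $2\le u\le L^4$,*
$$M(t,s)=C_\infty\,\big[1+O(u^{-1/2}\ln^2u)\big]. \tag{2}$$

*(c) There is a probability measure $\nu$ on $[0,1)$, independent of $t$, such that for $L^{3/2}\le u\le L^4$*
$$\frac{C(t,s)}{C_\infty}=\int\vartheta(y,\theta)\,\nu(dy)+O\big((1+\theta^{-1/2})L^{-1/2}\ln^2L\big), \tag{3}$$
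*where $\vartheta(y,\theta)=1+2\sum_{n\ge1}e^{-4\pi^2n^2\theta}\cos2\pi ny$.*

*(d) There is a function $H$ of the configuration, independent of $\beta$ and given in section 4.3, such that $\langle m(s)H(\sigma(t))\rangle=C_\infty[1+O(L^{-20})]$ whenever $12\beta L^{20}\le t-s\le L^4/r$.*

**Corollary.** *For $1/\ln L\le\theta\le L^2$,*
$$K^{-1}e^{-1/(16\theta)}\le C(t,s)/C_\infty\le K(1+\theta^{-1/2}). \tag{4}$$

Thus, at any fixed $\theta>0$ however small, $C(t,s)$ obeys (1) up to constant factors if and only if $C_\infty$ does, with the same $\lambda$ and $z$. If $\theta\to0$ with $\theta\ln L\to\infty$, the walls move only a distance $o(L)$ and the ratio is still $L^{o(1)}$. No scaling hypothesis is assumed.

The picture of a wall that hops by nucleating a dent is due to Spirin, Krapivsky and Redner [6]. The diffusion of a single pair of walls also underlies the magnetization reversal times computed by Brendel, Barkema and van Beijeren [8] and, rigorously for $\beta$ of order $\ln L$, by Kim and Seo [9]. Recent rigorous results at fixed temperature concern biased initial states or plus boundary conditions [10,11]. None of these works controls two-time correlations after a symmetric quench.

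Section 2 reduces the late dynamics to a chain on a ring. Section 3 analyzes the region where two copies of this chain disagree. Section 4 proves the theorem and discusses its scope, and section 5 concludes.

## 2 Model and analytical methods

We consider $N=L^2$ spins $\sigma_i=\pm1$ on the periodic square lattice, with energy $-\sum_{\langle ij\rangle}\sigma_i\sigma_j$. The initial spins are independent and unbiased. Each spin flips at rate $\min(1,e^{-\beta\Delta E})$, so time is measured in sweeps. By translation invariance,

$$C(t,s)=\langle\sigma_0(s)\sigma_0(t)\rangle,\qquad M(t,s)=\langle\sigma_0(s)m(t)\rangle .$$

The dynamics is attractive, which gives two standard tools [12, chapters II and III].

- In the basic coupling, two copies flip together at the largest possible rate wherever they agree. This preserves the order $\sigma\le\sigma'$, and equal copies stay equal.
- By Harris's theorem, increasing functions of $\sigma(s)$ are positively correlated. Hence the laws of $\sigma(s)$ given $\sigma_0(s)=-1$ and given $\sigma_0(s)=+1$ can be coupled in an ordered way.

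### 2.1 Freezing

At $T=0$ a spin can flip only if at least two neighbors oppose it. We call the flip *neutral* if exactly two do, and *descending* otherwise. A configuration with no possible flip is *frozen*. Almost sure freezing was shown for an equivalent automaton in [13]. We need a polynomial bound, which we obtain by the canonical path method [14].

**Lemma 1.** *The frozen configurations are the two aligned ones and the arrays of straight parallel stripes of widths at least two. At $T=0$ the mean time to freeze is $O(L^{17})$ from any configuration.*

*Proof.* A *cap* is a run of fewer than $L$ equal spins in a row or column, such that its two end neighbors and all its neighbors along one side have the opposite sign. Its spins can be flipped in order, and the last flip is descending.

Suppose there is no cap, and draw the walls on the dual lattice. Take a straight piece of wall between two successive vertices at which perpendicular wall edges are attached. The spins along each side of it are constant, so its length is less than $L$. If both ends had a perpendicular edge on the same side, the spins on that side would form a cap. Hence no vertex has degree four, and the turns of every wall alternate. The walls are therefore disjoint loops, each straight or a monotone staircase. The first claim follows.

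To each non-frozen configuration we assign a sequence of allowed flips, stopped just before the first descending one.

1. If there is a cap, flip it.
2. If all walls are straight, some stripe has width one. Flip one of its spins, which creates a cap, and apply rule 1.
3. Otherwise take a staircase $\gamma$ with $n\le N$ edges, oriented upward, and mark a vertical edge. Repeatedly exchange the marked edge with its predecessor. This only moves the mark if the predecessor is vertical, and flips a corner spin if it is horizontal. As soon as a vertex of degree four appears, apply rule 1.

In rule 3, $n-1$ exchanges translate $\gamma$ up by one row, and $L$ such translates cover every dual vertex. There is a second wall, since $\gamma$ alone does not separate the torus. So the procedure ends within $LN$ exchanges, and all paths have length $O(L^3)$.

A configuration on a path determines the start of that path, given the following data:

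- the first site, direction and progress of the cap, with $O(L^3)$ choices;
- the last site flipped before the cap, with $O(L^2)$ choices;
- the position of the mark and the number of exchanges, with $O(L^5)$ choices.

Indeed, an exchange is undone by exchanging the mark with its successor. Each configuration is thus used $O(L^{10})$ times.

Let $-A$ generate the dynamics on the non-frozen configurations of one energy, killed at the first descending flip. The matrix $A$ is symmetric. Its quadratic form is the sum of $(f(\sigma)-f(\sigma'))^2$ over neutral flips, plus the sum of $f(\sigma)^2$ over descending flips. The Cauchy–Schwarz inequality along the paths gives $\|f\|^2\le KL^{13}(f,Af)$. The energy therefore stays constant up to time $t$ with probability at most $2^{N/2}e^{-t/KL^{13}}$, that is, for a mean time $O(L^{15})$. There are at most $N+1$ energies. ∎

Put
$$t_0=\beta L^{18},\qquad \delta=(1+Nt_0)e^{-4\beta}\le\tfrac12e^{-3\beta}.$$
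Iterating Markov's inequality, the $T=0$ dynamics is frozen at time $t_0$ except with probability $e^{-4\beta}$. At $T>0$, flips that raise the energy have total rate at most $Ne^{-4\beta}$. This gives:

**(F)** From any configuration, with probability at least $1-\delta$, an interval of length $t_0$ contains no energy-raising flip and ends in a frozen state.

### 2.2 The stripe chain

A frozen state is described by the signs $\xi_j$, $j\in\mathbb Z_L$, of its rows (or columns). No row is isolated, that is, opposite to both its neighbors. For a parameter $\kappa>2$, the *stripe chain* on these states is driven by independent Poisson clocks.

- An *arrow* $j\to j+1$ rings at rate 1. Row $j+1$ copies row $j$, and then row $j+2$ takes the majority sign of rows $j+1,j+2,j+3$. Arrows $j\to j-1$ act in the mirrored way.
- A *pair clock* $\{j,j+1\}$ rings at rate $\kappa-2$. If rows $j-1$ and $j+2$ agree, rows $j$ and $j+1$ take their sign.

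Walls thus hop at rate 1 in each direction, except that a stripe of width two cannot shrink and is instead removed at total rate $\kappa$. Both updates preserve order.

**Lemma 2.** *There is $\kappa=\kappa(L)\in[(L+2)/144,\,L+2]$ with the following property. From a frozen state and for $u\le L^4$, the law of the Ising model at time $u/r$ is within total variation $O(e^{-\beta})$ of the law of the stripe chain at time $u$.*

*Proof.* Each spin next to a wall flips at rate $e^{-4\beta}$ and creates a dent. We follow the resulting excursion at $T=0$.

Suppose first that the dented stripe has width at least three. By order preservation, the configuration stays between the initial one and the frozen one with the whole row flipped. The flipped spins form an interval. Its length moves up and down at rate 2, except that the steps $1\to0$ and $L-1\to L$ have rate 1. Starting from 1, it reaches $L$ with probability $2/(L+2)$. So the wall hops at rate $r$.

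Suppose next that the width is two. The same comparison shows that the stripe is either restored or removed, the latter with a probability $q$ that depends only on $L$. The next three flips complete a given $2\times2$ hole with probability at least $\frac14\cdot\frac16\cdot\frac16$. Each spin of that hole then has three agreeing neighbors forever, so $q\ge1/144$. The removal rate is $2Lqe^{-4\beta}=\kappa r$, with $\kappa=(L+2)q$.

Now count only the time spent in frozen states. Up to time $L^4/r$ the mean number of dents is at most $L^6$. We discard four events:

- a spin with four agreeing neighbors flips from a frozen state, with probability at most $L^6e^{-4\beta}$;
- an excursion violates (F), with probability at most $L^6\delta$;
- there are more than $e^{2\beta}$ dents, with probability at most $L^6e^{-2\beta}$;
- a dent occurs during the last $e^{2\beta}t_0$ time units, with probability at most $Nt_0e^{-2\beta}$.

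Each bound is $O(e^{-\beta})$. Outside these events the frozen states follow the stripe chain, and restoring the durations of the excursions does not change the final state. ∎

## 3 Analysis of the disagreement region

Run two stripe chains $\xi\le\xi'$ with the same clocks. Let $D$ be the set of rows where they differ, and let $Y=|D|$. The pair is *elementary* if $D$ is an arc, and *active* if this arc is neither empty nor the whole ring.

Distinct arcs of $D$ are at least two rows apart, since a single row between them would be isolated in one copy. Flipping the arcs one at a time therefore connects any ordered pair through elementary pairs. In this section we start from an elementary pair with $D\neq\emptyset$, and write

$$h=P(D\text{ eventually fills the ring}),\qquad d_u(j)=P(j\in D\text{ at time }u).$$

The aim is to estimate $d_u$ with errors proportional to $h$. We proceed in five steps.

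**Step 1: motion of the ends.** In an active pair, each end of $D$ is a wall of exactly one copy. All other walls are common to both copies, lie outside $D$, and are at least two rows from either end. Inspection of the updates shows that $D$ changes only in the following ways.

1. Each end is pushed outward by one row at rate 1.
2. Each end is pushed inward by one row at rate 1. The exception is $Y=2$ with equal signs on the two sides of $D$. Then $D$ is a stripe of one copy and disappears at rate $\kappa$.
3. If the two rows just outside an end form a stripe of the copy that owns this end, the stripe may be removed in that copy alone. This gives the end an extra outward shift of one or two rows.

The pair stays elementary, $Y$ grows by at most two at a time, and the signs next to $D$ change only when $D$ does. An outward push from $Y=1$ leads either to $Y=3$, or to $Y=2$ with opposite signs on the two sides.

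We call a removal *one-sided* if it occurs in only one copy. It is then either of type 3 or the disappearance of $D$. Let $\mathcal N(I)$ count the one-sided removals in a time interval $I$.

**Step 2: survival.** Let $u_k$ be the first time at which $Y\ge k$, for $3\le k\le L$. Put $\Psi=(Y-2)_+^2$, increased by $1/4$ when $Y=2$ and the signs on the two sides of $D$ are opposite. By step 1, the drift of $\Psi$ is at least $1/2$ at $Y=1$, at least $1$ at $Y=2$, and at least $4$ in every other active state. Optional stopping gives

$$E[\text{active time before }u_k]\le2k^2P(u_k<\infty).$$

The case $k=L$ shows that the pair eventually becomes inactive. Moreover, $(Y-2)_+$ is a bounded submartingale, so $P(u_k<\infty)\le Lh/(k-2)$. By Markov's inequality,

$$P(\text{active at }u)\le\min\Big\{\Big(1+\frac{2k^2}{u}\Big)\frac{Lh}{k-2},\ \frac{2L^2h}{u}\Big\}.$$

Use the first bound with $k=\lceil\sqrt u\,\rceil+2$ when this is at most $L$, and the second otherwise. Iterating the second bound also gives exponential decay:

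$$P(\text{active at }u)\le \frac{KLh}{\sqrt u}\quad(u\ge1),\qquad P(\text{active at }u)\le Kh\,2^{-u/4L^2}\quad(u\ge4L^2). \tag{5}$$

Finally, the next change of $Y$ is upward with probability at least $1/2$ from $Y=1$, and at least $2/(\kappa+2)$ from $Y=2$. Hence $P(u_3<\infty)\ge1/(L+4)$, and

$$h\ge\frac1{L(L+4)}. \tag{6}$$

**Step 3: removals at a given row.** Put a particle on every bond of the ring. Let the arrows move the particles as they move walls, and let particles coalesce when they meet. Every wall of either copy sits on a particle until it is removed.

Following the empty-interval method [15], let $E_n(v)$ be the probability that $n$ consecutive bonds are empty at time $v$. Then

$$\dot E_n=2(E_{n+1}-2E_n+E_{n-1}),\qquad E_0=1,\quad E_L=0,\quad E_n(0)=0\ \ (n\ge1).$$

So $\dot E_n$ is the density of the time at which a random walk from $n$ hits $0$ before $L$. It is at most the first-passage density on $\mathbb Z$. The latter equals $n/v$ times the probability of a displacement $n$, and is $O(nv^{-3/2})$.

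Two given bonds at distance $n$ hold neighboring particles with probability $E_{n-1}-2E_n+E_{n+1}=\dot E_n/2$. Hence two given bonds at distance two or three are both occupied with probability $O(v^{-3/2})$.

A stripe removed during $[v,v+1]$ either had width two at time $v$, or arose at rate 2 from a stripe of width three. For $v\ge1$ and any initial pair, we conclude that

$$E[\text{removals of stripes containing row }j\text{ during }[v,v+1]]\le Kv^{-3/2}. \tag{7}$$

**Step 4: one-sided removals are rare.** We claim that, from any elementary pair,

$$E\,\mathcal N[v,v+1]\le K\,\frac{\ln^2(v+2)}{v+1}. \tag{8}$$

The displacement of each end is a simple random walk plus the extra outward shifts. We first show that $E\,\mathcal N[0,1]\le K$, uniformly in $\kappa$.

Take blocks of twelve rows to the right of the right end, separated by single rows, and number the rows of a block $1,\dots,12$. Call the block *sealed* if

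- no arrow touching it rings before time 1;
- the first ring of $\{5,6\}$ precedes that of $\{3,4\}$;
- the first ring of $\{6,7\}$ precedes that of $\{4,5\}$.

Blocks are sealed independently, with a positive probability that does not depend on $\kappa$.

To cross a sealed block before time 1, the end would have to remove $\{3,4\}$ and then $\{5,6\}$, or $\{4,5\}$ and then $\{6,7\}$. Pair clocks never create stripes of width two. The second stripe would thus have existed since time 0, and would already have been removed at the first ring of its own clock. So crossing is impossible.

The distance to the first sealed block has a geometric tail. If there is no such block, which has exponentially small probability in $L$, we use $\mathcal N\le L$. Subtracting the random walk part of the displacement bounds the mean of the extra shifts. The left end is treated in the same way, and $E\,\mathcal N[0,1]\le K$ follows.

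Now suppose that $E\,\mathcal N[0,v]\le\phi$ for all initial pairs, where $v\ge2$ and $\phi\ge\sqrt v$. Markov's inequality and the strong Markov property give $P(\mathcal N[0,v]>k\lceil2\phi\rceil)\le2^{-k}$; this is Khas'minskii's argument. Except with probability $v^{-3}$, both ends therefore stay within $K\phi\ln v$ of their starting points up to time $v$. The same argument gives $E\,\mathcal N[v-1,v]^2\le K$.

Sum (7) over the rows in this range, and use the Cauchy–Schwarz inequality on the exceptional event. This yields

$$E\,\mathcal N[v-1,v]\le K\phi\,v^{-3/2}\ln v .$$

We may start with $\phi=Kv$. Summing the resulting bound allows $\phi=K\sqrt v\ln v$, and a second application gives (8).

**Step 5: the heat equation.** Let $\Delta$ be the lattice Laplacian on the ring. The generator of the stripe chain maps $\xi_j$ to $\Delta\xi_j$, as in Glauber's chain [16]. The only correction is a term $-2(\kappa-1)\xi_j$ when row $j$ lies in a stripe of width two. Since $d_u(j)=\frac12E[\xi'_j-\xi_j]$, we have

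$$\partial_ud_u=\Delta d_u+\rho_u .$$

Stripes common to both copies cancel in $\rho_u$. Every other stripe of width two is removed one-sidedly at rate $\kappa$. So $|\rho_u(j)|$ is at most the intensity of one-sided removals containing row $j$.

Such removals require an active pair. Restart the process at time $v/2$, and combine (5) with (7) and (8). For $v\ge2$ we get

$$\int_v^{v+1}|\rho_{v'}(j)|\,dv'\le\frac{KLh}{v^2},\qquad \int_v^{v+1}\sum_j|\rho_{v'}(j)|\,dv'\le\frac{KLh\ln^2v}{v^{3/2}}. \tag{9}$$

The sum $\sum_jd_u(j)$ tends to $Lh$ and changes only through $\rho$. Hence

$$\frac1L\sum_jd_u(j)=h\,\big[1+O(u^{-1/2}\ln^2u)\big],\qquad u\ge2. \tag{10}$$

Let $p_v$ be the kernel of $e^{v\Delta}$, and let $u\ge L^{3/2}$. Duhamel's formula reads

$$d_u(0)=\sum_jp_{u-L}(j)\,d_L(j)+\int_L^u\sum_jp_{u-v}(j)\,\rho_v(j)\,dv .$$

For $v\le u/2$ we use $p_{u-v}\le K(1+\theta^{-1/2})/L$ and the second bound in (9). For $v\ge u/2$ we use the first bound in (9), together with $\sum_j\sup_{b\in[a,a+1]}p_b(j)\le e^2$. That part contributes $O(hL/u)$. Altogether,

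$$d_u(0)=\sum_jp_{u-L}(j)\,d_L(j)+O\big(h\,(1+\theta^{-1/2})L^{-1/2}\ln^2L\big). \tag{11}$$

## 4 Results

### 4.1 From the quench to the stripes

At time $s$, couple the laws of $\sigma(s)$ given $\sigma_0(s)=-1$ and $\sigma_0(s)=+1$ so that $\sigma\le\sigma'$. Continue with the basic coupling. For any observable $g$,

$$\langle\sigma_0(s)\,g(\sigma(t))\rangle=\tfrac12E\big[g(\sigma'(t))-g(\sigma(t))\big]. \tag{12}$$

We do not know how likely the disagreement is to survive the coarsening stage. The following argument makes this unnecessary.

At time $s+nt_0$, let $f_n$ be the probability that the copies are distinct and both frozen. Let $b_n$ be the probability that they are distinct and not both frozen. By (F),

$$b_{n+1}\le2\delta\,(b_n+f_n),\qquad f_{n+1}\ge(1-2\delta)f_n .$$

So the ratio $x_n=b_n/f_n$ satisfies $x_{n+1}\le e^{-2\beta}(1+x_n)$.

A very crude bound on $x_1$ suffices. From time $s$, first turn all spins other than $\sigma'_0$ to minus in both copies. Then grow the plus cluster of $\sigma'$ alone until it fills the lattice. This takes at most $2N$ transitions. Each has rate at least $e^{-8\beta}$, because $e^{-4\beta}-e^{-8\beta}\ge e^{-8\beta}$, and the total rate never exceeds $2N$.

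Exactly this sequence occurs in unit time with probability at least $e^{-2N-16\beta N}/(2N)!$. By (F), it follows that $f_1\ge e^{-21\beta N}$. The recursion then gives $x_{12N}\le e^{-\beta}$.

Put $t_1=12Nt_0=12\beta L^{20}$ and $f=f_{12N}$. Two ordered frozen states cannot have stripes of different orientations, since a plus row of the lower one would meet a minus column of the upper one. We may therefore split each frozen pair at time $s+t_1$ into elementary pairs $\zeta$. Let $\omega(\zeta)$ be the mean number of times that $\zeta$ occurs, so that $\sum_\zeta\omega(\zeta)\ge f$.

Apply Lemma 2 to each copy in (12). The stripe chain jumps at rate at most $2L^2$, so shifting its time by $rt_1$ costs only $O(e^{-\beta})$. For $|g|\le1$, $t-s\ge t_1$ and $u\le L^4$, we obtain

$$\langle\sigma_0(s)\,g(\sigma(t))\rangle=\sum_\zeta\omega(\zeta)\,\tfrac12E_\zeta\big[g(\xi'_u)-g(\xi_u)\big]+O(e^{-\beta}f). \tag{13}$$

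Define $C_*=\sum_\zeta\omega(\zeta)h(\zeta)$. By (6), $C_*\ge f/[L(L+4)]>0$. The error in (13) is therefore $O(L^{-23}C_*)$, which is a relative error as required.

### 4.2 Keeping the metastable states

*Proof of (a).* For $g=\sigma_0$, the summand in (13) is $\omega(\zeta)d_u(0)$. We have $|d_u(0)-h|\le P(\text{active at }u)$. By (5), this is at most $Kh\,2^{-L/4}$ for $u\ge L^3$. Hence $C(t,s)=C_*[1+O(L^{-23})]$ on the whole range in (a). In particular $C_\infty=C_*[1+O(L^{-23})]>0$. ∎

*Proof of (b).* Take $g=m$ in (13) and apply (10). ∎

*Proof of (c).* Let $\nu$ give the point $j/L$ a mass proportional to $\sum_\zeta\omega(\zeta)d_L(j)$. By (10), the normalizing constant is $LC_*[1+O(L^{-1/2}\ln^2L)]$. Summing (11) over $\zeta$ gives (3), with $Lp_{u-L}(j)$ in place of $\vartheta(j/L,\theta)$.

To compare these two functions, let $k=2\pi n/L$ with $|k|\le\pi$. Their Fourier coefficients satisfy

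$$\big|e^{-2(u-L)(1-\cos k)}-e^{-uk^2}\big|\le K(Lk^2+uk^4)\,e^{-uk^2/K}.$$

The sum over $n$ is $O(\theta^{-1/2}L/u)$, and the modes of $\vartheta$ with $|k|>\pi$ are exponentially small in $u$. Since $u\ge L^{3/2}$, both errors fit within that of (3). ∎

*Proof of the corollary.* The Fourier series gives $\vartheta\le1+(4\pi\theta)^{-1/2}$. Poisson summation gives

$$\vartheta(y,\theta)=(4\pi\theta)^{-1/2}\sum_{n\in\mathbb Z}e^{-(y+n)^2/4\theta}.$$

Using this for $\theta\le1$ and the Fourier series for $\theta\ge1$, we get $\vartheta\ge K^{-1}e^{-1/(16\theta)}$. For $\theta\ge1/\ln L$ this lower bound is at least $K^{-1}L^{-1/16}$, which dominates the error in (3). ∎

### 4.3 Predicting the fate of the stripes

For a frozen state $\xi$, let $H(\xi)$ be the mean final magnetization of the stripe chain started from $\xi$. Set $H=0$ on all other configurations. This function is translation invariant, and is computed from a chain of only $L$ variables.

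*Proof of (d).* The function $H$ is harmonic for the stripe chain, and $\frac12[H(\xi')-H(\xi)]=h$ for an elementary pair. With $g=H$, the sum in (13) is therefore exactly $C_*$. ∎

For a single plus stripe, the width $w$ moves up and down at rate 2 on $\{2,\dots,L-2\}$, and is absorbed from the two ends at rate $\kappa$. Solving the two difference equations for this walk gives

$$H=\frac{2w-L}{L-4+4/\kappa},\qquad \text{mean absorption time}=\frac{(w-2)(L-2-w)}4+\frac{L-3}{2\kappa}.$$

Reference [5] lets such a stripe win with probability $w/L$, which corresponds to $H=m$. That rule is thus accurate up to a factor $1+O(1/L)$, and part (d) extends it to any number of stripes.

The absorption time also gives the time $\tau$ at which the Ising model first becomes aligned. An aligned state is left within time $L^4/r$ with probability at most $L^6e^{-4\beta}$. By Lemma 2, the two survival functions therefore agree to $O(e^{-\beta})$ for $u\le L^3$.

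For later times, connect a frozen state to the all-minus state by at most $L$ elementary pairs. Then (F), Lemma 2 and (5) show that any configuration aligns within time $t_0+L^3/r$, except with probability $O(e^{-\beta}+L2^{-L/4})$. By iteration, later times contribute only $O(1)$ to $r\langle\tau\rangle$. Hence

$$\langle\tau\rangle=\frac1r\Big[\frac{(w-2)(L-2-w)}{4}+O(1)\Big]\simeq\frac{w(L-w)}8\,e^{4\beta}\qquad(w,\ L-w\gg1). \tag{14}$$

In our regime this replaces the estimate $L^3e^{4\beta}$ of [6], which is quoted in [5], by $L^2e^{4\beta}$. The missing factor $1/L$ arises because a dent can appear at any of the $L$ sites along a wall.

### 4.4 Discussion

Equation (2) improves the plateau method directly. A relative accuracy $\varepsilon$ requires $u$ of order $\varepsilon^{-2}\ln^4(1/\varepsilon)$, independently of $L$ and $s$, whereas evaporation takes $u$ of order $L^2$. The waiting period in (d) contains no Arrhenius factor at all. Since $|m|\le1$ and $|H|\le1$, both estimators have second moment at most $\langle m(s)^2\rangle$, which is that of the estimator from fully aligned runs. Both also recover the amplitude of $C_\infty$, which the pseudo-plateau of $C(t,s)$ does not.

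The results have three limitations.

1. They show that different measurements share their exponents. They do not prove the power law (1) or compute $\lambda$.
2. The condition $\beta\ge25\ln L$ is not optimized, and it excludes the temperatures simulated in [5]. Heuristically, we expect the stripe chain to apply whenever $Le^{-2\beta}\ll1$, as at $0.1T_c$ in [5]. At $0.2T_c$ the walls there carry many kinks. A rough count of independently moving kinks then suggests a lifetime $L^3e^{2\beta}$, which would explain the observed $L^3$ dependence. We have not proved either statement.
3. For $C(t,s)$ itself, the equality of exponents requires $\theta\ln L\to\infty$. Earlier on the pseudo-plateau, only the estimators in (b) and (d) are covered.

## 5 Conclusion and Outlook

At sufficiently low temperature, the equilibrium plateau of the aging 2D Ising model can be measured before equilibrium is reached, with a controlled relative error. The table collects the results, which hold for every waiting time and up to $u=L^4$.

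| Observable | Observation time | Ratio to $C_\infty$ |
|---|---|---|
| $C(t,s)$ | $u\ge L^3$ | $1+O(L^{-20})$ |
| $C(t,s)$ | $u=\theta L^2$, $\theta$ fixed | between $\vartheta(\frac12,\theta)$ and $\vartheta(0,\theta)$, up to $o(1)$ |
| $\langle m(t)m(s)\rangle$ | $u\ge2$ | $1+O(u^{-1/2}\ln^2u)$ |
| $\langle m(s)H(\sigma(t))\rangle$ | $t-s\ge12\beta L^{20}$ | $1+O(L^{-20})$ |

The proof uses no information on the coarsening stage beyond order preservation, positive correlations and a crude bound on its duration. A natural next step is to treat rough walls, which would cover diagonal stripes and fixed temperatures.
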